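# Global Caching beyond the Alternation-free μ-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a global caching algorithm that decides satisfiability in the full modal μ-calculus in time $(r+2)^{O(n+rk)}$ and yields models within the same bound. Here $n$ is the formula size, $k$ is the alternation depth, and $r$ counts the boxes on loops of greatest fixpoints that depend on a least fixpoint. Alternation-free formulas have $r=0$. The $2^{O(n)}$ bound known for them thus extends to all formulas with bounded $r$, guarded or not, of any alternation depth. We prove unconditionally that the bound on model size is optimal throughout, and that the running time is optimal whenever $rk=O(n)$. In particular, the worst-case size of smallest models in the μ-calculus is $2^{\Theta(n^2\log n)}$.

## 1 Introduction

Satisfiability in the modal μ-calculus [19] is ExpTime-complete [8], but the known exponents differ widely between fragments. For guarded alternation-free formulas of size $n$, Hausmann, Schröder and Egger [17] obtain time $2^{O(n)}$ and models with at most $3^n$ states. For alternation depth $k$, the best general bound we know of, on both time and model size, is $n^{O(nk)}$ [14, 15]. The bound for aconjunctive formulas has the same form [16].

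The algorithm of [17] uses *global caching* [11]. It generates each tableau node once, and evaluates the partial tableau along the way so that it can stop early. Its bound rests on alternation-freeness, which allows pending least fixpoints to be tracked by a single focus set.

We determine how far this bound extends. The relevant parameter is the *critical width* $r$ of a formula (Definition 1). It ignores all diamonds, and all boxes except those on loops of greatest fixpoints that depend on a least fixpoint. Our main result (Theorem 15 and Corollary 14) is a global caching algorithm for the full μ-calculus whose running time and model size are
$$(r+2)^{O(n+rk)}.$$
For $r=0$ this contains the relational complexity theorem of [17]. It remains $2^{O(n)}$ for every fixed $r$, with no restriction on alternation or guardedness. It is never worse than $n^{O(nk)}$, and its exponent is asymptotically smaller whenever $r=o(n)$ and either $k\to\infty$ or $r=n^{o(1)}$.

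We complement the algorithm with three lower bounds, none of which uses a complexity assumption.

- Time $(r+2)^{\Omega(n)}$ is necessary already at alternation depth 2 (Theorem 18). So a limit on critical width permits time $2^{O(n)}$ exactly when the limit is bounded.
- Models of size $(r+2)^{\Omega(n+rk)}$ are necessary for all $r\le n$ and $2\le k\le n$ (Theorem 20).
- Alternation-free formulas may require $3^{n-o(n)}$ states (Theorem 21), so the base 3 in [17] is exact.

**Related Work.** Our satisfiability game follows the standard pattern [24, 10, 14], and we treat unguarded formulas by choice functions, as in [15]. Global caching for the full μ-calculus, with the general bound above, is due to Hausmann and Schröder [15]. If no greatest fixpoint depends on a least one, then a $2^{O(n)}$ bound already follows from the breakpoint construction [23]. Recent advances in game solving [13, 29] do not change these exponents, since the games involved were already solvable in time polynomial in their size.

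Our tableau nodes are Safra trees [26] ordered by age [25], nested by priority [27], and written as stacks of names in the style of Jungteerapanich [18] and Stirling [28]. Löding and Pirogov [21] allow optional merging in Safra trees, as a heuristic. Li et al. [20] save states by treating strongly connected components separately. What we add is a specific merge rule, together with a proof that it bounds the number of names independently of $n$. The saving applies even within a single component.

The time lower bound follows the method of Fischer and Ladner [9]. It detects violations of an order by cycles, an idea going back to Michel [22]. Our second family of hard formulas adapts the memory argument of Dziembowski, Jurdziński and Walukiewicz [6] to conjunctions of parity conditions [5]. Boker, Kupferman and Rosenberg [1] show that language-preserving alternation removal needs $\Omega(3^n)$ states, which does not in itself bound the size of models. The new ingredient in all three lower bounds is the use of a single chain of boxes to store more than one bit per box.

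## 2 Preliminaries: The μ-Calculus

Formulas are given by
$$\psi::=\bot\mid\top\mid p\mid\neg p\mid X\mid\psi\wedge\psi\mid\psi\vee\psi\mid\langle a\rangle\psi\mid[a]\psi\mid\mu X.\psi\mid\nu X.\psi$$
and have their usual meaning over Kripke structures. Input formulas are closed and bind each variable at most once. We do not assume guardedness. *Subformulas* are nodes of the syntax tree, and their number $n$ is the *size* of the formula. Subformulas $\mu X.\psi$ and $\nu X.\psi$ are *binders*.

*Dependence* is the transitive closure of the relation that holds between binders $\chi$ and $\chi'$ if the variable of $\chi'$ is free in $\chi$. The *alternation depth* $k$ is the greatest length of a sequence of binders of alternating type in which each depends on the next.

The *formula graph* has edges from each subformula to its children, and from each variable occurrence to its binder. In the *evaluation game*, positions are pairs of a state and a subformula, and moves follow this graph. Verifier moves at disjunctions and diamonds, and Refuter at conjunctions and boxes. At a modality the player chooses a successor state, and loses if there is none. Verifier wins at a literal or constant iff it is true.

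On an infinite path in the formula graph, one of the recurring subformulas contains all the others, and it is a binder. The path is *good*, and won by Verifier, if this binder is a $\nu$. A state satisfies a formula iff Verifier wins, and she then has a positional winning strategy [7, 2].

In *parity games*, the first player wins an infinite play iff the greatest recurring priority is even. We use two facts: these games are positionally determined [7], and games with $N$ positions and fewer than $\log N$ priorities are solvable in time polynomial in $N$ [3].

**Definition 1 (Critical width).** A binder $\nu Y.\psi$ is *captive* if it has a free μ-variable. A subformula is *critical* if it lies in a captive binder $\chi$ and has a possibly empty path to $\chi$ that stays inside $\chi$. The *critical width* $r$ is the maximum, over all actions $a$, of the number of critical subformulas of the form $[a]\psi$.

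When there is only one action we write $\Box$ and $\Diamond$.

**Example 2.** Alternation-free formulas have no captive binders, so $r=0$. The formula
$$\nu X_{2h}.\,\mu X_{2h-1}\dots\nu X_0.\ \textstyle\bigvee_v(p_v\wedge\Diamond X_v)$$
has $k=2h+1$ and $r=0$. Our running example is
$$\psi_m=\mu X.\,\Box^m\,\nu Y.\,(\Box Y\wedge(\neg p\vee X)),$$
which says that $p$ holds only finitely often on every path. Its $m+1$ boxes lie in one strongly connected component, but only $\Box Y$ is critical, so $r=1$.

Let $K$ be the least odd number with $K\ge k$.

**Lemma 3.** One can assign priorities in $\{0,\dots,K+1\}$ to the subformulas, in polynomial time, so that

1. an infinite path is good iff its greatest recurring priority is even;
2. every non-critical subformula has priority at least $K$.

Proofs that are not given in the text are in the appendix.

## 3 The Global Caching Algorithm

Fix an input formula $\phi_0$ with parameters $n,k,r$, and priorities as in Lemma 3. We first group the propositional reasoning at a state and the following modal move into one step.

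**Definition 4 (Steps).** The *tokens* are the modal subformulas of $\phi_0$ and a further, non-critical token $\iota$. The *argument* of $\langle a\rangle\psi$ or $[a]\psi$ is $\psi$, and the argument of $\iota$ is $\phi_0$.

A *choice* $\theta$ selects one disjunct of every disjunction. The graph $\mathcal G_\theta$ is the formula graph without the edges from disjunctions to unselected disjuncts and without the edges leaving modal subformulas. For a set $S$ of tokens, $R(S,\theta)$ is the set of subformulas reachable in $\mathcal G_\theta$ from the arguments of tokens in $S$. The choice is *admissible* for $S$ if $R(S,\theta)$ contains neither $\bot$, nor a pair $p,\neg p$, nor a cycle of $\mathcal G_\theta$ with odd greatest priority.

For $\gamma=\langle a\rangle\psi\in R(S,\theta)$, let $S'$ consist of $\gamma$ and all $[a]$-formulas in $R(S,\theta)$. The *step* determined by $(S,\theta,\gamma)$ is the set of *edges* $(q,p,q')$ such that $q\in S$, $q'\in S'$, and some path in $\mathcal G_\theta$ from the argument of $q$ to $q'$ has greatest priority $p$, endpoints included.

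Every step has three properties:

- **(S1)** Every token in $S'$ has an incoming edge.
- **(S2)** Edges into non-critical tokens have priority at least $K$.
- **(S3)** At most $r+1$ tokens in $S'$ are critical.

Consider an infinite sequence of consecutive steps starting from $\{\iota\}$. A *trace* is a sequence of edges $(q_t,p_t,q_{t+1})$, one from each step, with $q_0=\iota$. It is *bad* if $\limsup p_t$ is odd. We detect bad traces by annotating the tokens.

**Definition 5 (Records).** *Names* are natural numbers, smaller names being *older*. Each name has a *level* in $\{1,3,\dots,K\}$. A *record* consists of a set $S$ of tokens and a finite sequence $\sigma(q)$ of names, the *stack* of $q$, for each $q\in S$. We require:

- **(R1)** Along a stack, names get younger and levels do not increase.
- **(R2)** Stacks that share a name agree up to that name.
- **(R3)** Every name that occurs is the last one of its level in some stack.

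The *initial record* $v_0$ has the single token $\iota$, with empty stack.

Write $x\prec y$ if $x$ has a higher level than $y$, or has the same level and is older. Stacks are compared lexicographically after appending an end marker $\infty$, where $x\prec\infty$ for all names $x$.

**Definition 6 (Update).** A record is updated along a step in three phases.

1. *Advance.* For each edge $(q,p,q')$, let $\tau$ be the prefix of $\sigma(q)$ formed by the names of level at least $p$. The *candidate* of the edge is $\tau$ if $p$ is even, and $\tau x_{\tau,p}$ if $p$ is odd. Here $x_{\tau,p}$ is a *new* name of level $p$, depending only on $(\tau,p)$. New names are younger than all previous names, and are ordered among themselves lexicographically by $(\tau,p)$. Each $q'\in S'$ receives the least candidate of its incoming edges.
2. *Reset.* An occurring name is *covered* if, in every stack containing it, it is followed by a name of the same level. It is *reset* if it is covered and no name preceding it in its stacks is covered. Every stack containing a reset name is cut off after that name.
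3. *Merge.* Group the reset names by their level and by the prefix that precedes them. In each group $x_1<x_2<\dots<x_j$, replace $x_3,\dots,x_j$ by $x_2$.

Updates commute with renamings that preserve age order and levels. The algorithm identifies records up to such renamings, while in proofs names keep their identity.

**Example 7.** For $\psi_m$, suppose that the choices always select $X$. Once $\Box Y$ has been reached, the chain $\Box^m$ is entered in every step. Each entry creates a name, which is then reset repeatedly as it travels along the chain. Without merging, $m$ such names coexist. With merging, at most three do.

Put $D=4r+7+(r+1)(K-1)/2$.

**Lemma 8 (Size).** Updates preserve (R1)–(R3). Every record reachable from $v_0$ contains at most $D$ names. Up to renaming, there are $(r+2)^{O(n+rk)}$ reachable records.

To define the *priority of an update*, list the names of the old record by age as $x_1,\dots,x_s$. Let $i$ be least such that $x_i$ disappears or is reset. The priority is $2(D-i)+2$ if $x_i$ disappears, and $2(D-i)+1$ otherwise. If there is no such $i$, the priority is $0$.

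**Lemma 9 (Tracking).** An infinite sequence of steps has a bad trace iff the greatest recurring priority of its updates is odd.

**Definition 10 (Propagation).** The *satisfiability game* is the following parity game on reachable records. At a record with token set $S$, Builder, the first player, picks an admissible choice $\theta$. Spoiler then picks a diamond $\gamma\in R(S,\theta)$. Play moves to the updated record, with the priority of the update. A player who cannot move loses.

For a set $G$ of records, $E_G\subseteq G$ is Builder's winning region when leaving $G$ counts as a loss for Builder. Dually, $A_G\subseteq G$ is Spoiler's winning region when leaving $G$ counts as a loss for Spoiler.

**Lemma 11.** In the full game, Builder wins from $E_G$ and Spoiler wins from $A_G$. If $G$ is closed under successors, then $A_G=G\setminus E_G$.

*Proof.* The strategies witnessing membership in $E_G$ or $A_G$ never let the play leave $G$, so they also win the full game. The last claim is determinacy. ∎

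**Algorithm (Global caching).** Start with $G=\emptyset$ and $U=\{v_0\}$.

1. (Expansion) Move a record from $U$ to $G$, and add to $U$ those of its successors that are not in $G$.
2. (Optional propagation) Compute $E_G$ or $A_G$. Answer 'Yes' if $v_0\in E_G$, and 'No' if $v_0\in A_G$.
3. If $U\ne\emptyset$, go to 1. Otherwise answer 'Yes' if $v_0\in E_G$, and 'No' if not.

By Lemmas 8 and 11, every run terminates, and answers 'Yes' iff Builder wins from $v_0$.

## 4 Soundness, Completeness and Complexity

**Soundness.** We first turn a model into a strategy for Builder.

**Theorem 12 (Soundness).** If $\phi_0$ is satisfiable, then every run answers 'Yes'.

*Proof.* Let $f$ be a positional winning strategy for Verifier from $(w_0,\phi_0)$. Call a position *live* if it occurs in a play from there that follows $f$. Builder maintains a state $w$, initially $w_0$, such that $(w,\psi)$ is live for the argument $\psi$ of every current token.

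She picks a choice $\theta$ that agrees with $f$ at the live disjunctions at $w$. Then $(w,\psi)$ is live for all $\psi\in R(S,\theta)$. This makes $\theta$ admissible: all literals and constants in $R(S,\theta)$ are true at $w$, and Refuter could repeat a cycle with odd greatest priority forever. When Spoiler picks $\gamma$, Builder replaces $w$ by the successor that $f$ selects at $(w,\gamma)$. This preserves the invariant.

Every trace expands to a play that follows $f$ and has the same greatest recurring priority. So no trace is bad, and Builder wins by Lemma 9. ∎

**Completeness.** Conversely, a positional strategy yields a model on the records.

**Theorem 13 (Completeness).** If some run answers 'Yes', then $\phi_0$ has a model whose states are reachable records.

*Proof.* Fix a positional winning strategy $v\mapsto\theta_v$ for Builder. Take as states the records reachable under it, and write $R_v=R(S,\theta_v)$, where $S$ is the token set of $v$. Let $p$ hold at $v$ iff $p\in R_v$. The $a$-successors of $v$ are its updates for the diamonds $\langle a\rangle\psi\in R_v$.

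Starting from $(v_0,\phi_0)$, Verifier follows $\theta_v$ at disjunctions, and answers a diamond with the corresponding update. Every position $(v,\psi)$ reached satisfies $\psi\in R_v$. By admissibility, Verifier wins all finite plays, and all infinite plays with finitely many modal moves. Any other play induces a trace in a play of the satisfiability game that follows Builder's strategy. By Lemma 9 this trace is not bad, so Verifier wins by Lemma 3. ∎

**Corollary 14.** Every satisfiable formula has a model with $(r+2)^{O(n+rk)}$ states.

**Complexity.** The same bound governs the running time.

**Theorem 15.** The global caching algorithm decides satisfiability in the full μ-calculus in time $(r+2)^{O(n+rk)}$, however often propagation is performed. For every fixed $r$, the time is $2^{O(n)}$.

*Proof.* A record has at most $2^n$ choices, each with at most $n$ diamonds. Admissibility, steps and updates are computable in polynomial time. By Lemma 8, the game therefore has $(r+2)^{O(n+rk)}$ positions and moves, even after subdividing moves to place the priorities on positions.

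There are $2D+1=O(n+rk)$ priorities. Padding the game to more than $2^{2D+1}$ positions keeps its size within the bound, so each propagation takes time $(r+2)^{O(n+rk)}$ by [3]. There is at most one expansion per record, and a bounded number of propagations per expansion. The last claim follows from $k\le n$. ∎

## 5 Hard Formulas and Lower Bounds

We use one action. For closed $\psi$, put $AG\,\psi=\nu Z.(\psi\wedge\Box Z)$ and $AF\,\psi=\mu Z.(\psi\vee\Box Z)$. Bound variables are tacitly renamed apart.

A *register* $x$ with $s$ ordered values is represented by atoms "$x\ge v$", each implying the one below it. This consistency condition has size $O(s)$. Tests such as $x=v$, $x\ne v$ and $x\le v$ have constant size. All formulas below tacitly include $AG$ applied to $\Diamond\top$ and to the consistency conditions. We write $x_t$ for the value of $x$ at time $t$ on a path.

**Delay lines.** Let $x,y$ be registers with values $0,\dots,s-1$, and let $m\ge1$. Put
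$$\mathit{Del}=AG\ \mu X.\,\Box^m\bigwedge_{v=1}^{s-1}\Big(y\ge v\ \vee\ \nu Y_v.\big((x\ne v\vee X)\wedge\Box Y_v\big)\Big).$$

**Lemma 16.** $\mathit{Del}$ holds iff, on every infinite path, $y_{t+m}\ge x_t$ for all but finitely many $t$.

*Proof.* Suppose that $y_{t+m}<x_t$ infinitely often on some path. Then there is a value $v$ such that $y_{t+m}<x_t=v$ infinitely often. Refuter follows this path and enters $X$ at such a time $t$. At time $t+m$ he picks conjunct $v$, forcing Verifier into $Y_v$. He stays there until the next such time, when he forces her back to $X$. Thus $X$ recurs and he wins.

Conversely, let Verifier choose the test in a disjunction exactly when it is true. She can then lose only if $X$ recurs. Let $v_1,v_2,\dots$ be the conjuncts picked in such a play, and let $t_i$ be the time at which the play leaves $Y_{v_i}$. Then $x_{t_i}=v_i$ and $y_{t_i+m}<v_{i+1}$. If $y_{t+m}\ge x_t$ for almost all $t$, the sequence $(v_i)$ is eventually strictly increasing, which is impossible. ∎

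Let $\mathit{Eq}$ be the conjunction of $\mathit{Del}$ and its version for the reversed order on values. It says that $y_{t+m}=x_t$ for almost all $t$ on every path. It has size $O(m+s)$, alternation depth 2 and critical width $2(s-1)$. Thus $O(m)$ boxes store $m\log s$ bits.

A *queue machine* $M$ has an alphabet $\Sigma$ and a set $P$ of control states. These include an initial state $p_0$ and an accepting state $\mathit{acc}$, and each control state is existential or universal. For $p\ne\mathit{acc}$ and $a\in\Sigma$, it has a non-empty set of moves $\delta(p,a)\subseteq P\times\Sigma$. A move $(p',b)\in\delta(p,a)$ takes the configuration $(p,aw)$ to $(p',wb)$.

The *accepting* configurations form the least set that contains those with control $\mathit{acc}$, the existential ones with some accepting successor, and the universal ones with only accepting successors. The machine *accepts* $u$ if $(p_0,u)$ is accepting. Put $\|M\|=|P|\,|\Sigma|$.

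**Lemma 17.** Given $M$ and $u\in\Sigma^{m+1}$, one can construct in polynomial time

- (a) a formula of size $O(m+\|M\|^2)$, alternation depth 2 and critical width at most $2|\Sigma|$, and
- (b) an alternation-free formula of size $O(|\Sigma|m+\|M\|^2)$,

each satisfiable iff $M$ accepts $u$. If $M$ is deterministic and accepts after $T$ moves, then every model of either formula has at least $T$ states.

**Theorem 18 (Time).** Let $\rho(n)\le n$ be non-decreasing and computable in time polynomial in $n$, with $\rho(2n)=O(\rho(n)+1)$. There is $c>0$ such that no deterministic algorithm decides satisfiability in time $O((\rho(n)+2)^{cn})$ for all formulas of size $n$, alternation depth at most 2 and critical width at most $\rho(n)$.

For instance, critical width $\log^* n$ already rules out time $2^{O(n)}$. Taking $\rho(n)=n$ shows that every fixed alternation depth $k\ge2$ has complexity $2^{\Theta(n\log n)}$.

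**Model size.** Placing the chain of boxes inside many alternating fixpoints lets it check many parity conditions at once.

**Lemma 19.** For $d\ge2$ and $h\ge1$, there is a satisfiable formula of size $O(d+h)$, alternation depth $2h+1$ and critical width $d+6$ whose models all have at least $(d!)^h$ states.

**Theorem 20 (Model size).** There is $c>0$ with the following property. For all sufficiently large $n$ and all $0\le r\le n$ and $2\le k\le n$, some satisfiable formula of size at most $n$, critical width at most $r$ and alternation depth at most $k$ has only models with at least $(r+2)^{c(n+rk)}$ states.

*Proof.* It suffices to obtain $(r+2)^{\Omega(n)}$ for all $r$, and $r^{\Omega(rk)}$ when $r$ and $k$ both exceed a constant. Indeed, in the remaining cases $rk=O(n)$. Let $\varepsilon>0$ be a small constant.

For the first bound, take a deterministic queue machine over $\{0,\dots,b-1,\#\}$ that starts on $0^m\#$. In each pass through the queue it adds one to the base-$b$ number stored there, and it accepts when the carry reaches $\#$. It needs three control states and makes at least $b^m$ moves. Put $m=\lfloor\varepsilon n\rfloor$. For large $r$, apply Lemma 17(a) with $b=\lfloor\varepsilon\sqrt r\rfloor$. For the remaining $r$, apply Lemma 17(b) with $b=2$.

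For the second bound, apply Lemma 19 with $d=\lfloor\varepsilon r\rfloor$ and $h=\lfloor\varepsilon k\rfloor$. ∎

With $r=k=n$, Theorem 20 and Corollary 14 give $2^{\Theta(n^2\log n)}$ for the full μ-calculus. In the alternation-free case, a ternary delay line also determines the base.

**Theorem 21.** There are satisfiable guarded alternation-free formulas of arbitrarily large size $n$ whose models all have at least $3^{n-o(n)}$ states.

## 6 Conclusion

The $2^{O(n)}$ bound for the alternation-free μ-calculus extends to all formulas of bounded critical width, and fails once the width is allowed to grow. Smallest models have worst-case size $(r+2)^{\Theta(n+rk)}$, and our algorithm is optimal up to a polynomial whenever $rk=O(n)$.

When $rk$ is superlinear in $n$, the bound is optimal for algorithms that output a model explicitly, but for the decision problem a gap remains. We have treated only relational semantics. We leave a coalgebraic generalization, as given in [17] for the alternation-free case, and an implementation to future work.

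## A Omitted Proofs and Lemmas

### A.1 Proofs for Section 2

*Proof of Lemma 3.* Working from inner to outer binders, let $\Omega(\chi')$ be the least natural number that is odd for $\mu$ and even for $\nu$, and is at least $\Omega(\chi)$ for every binder $\chi$ in which the variable of $\chi'$ is free. By induction, $\Omega(\chi')$ is at most the length of a longest alternating dependence sequence ending in $\chi'$. Hence $\Omega(\chi')\le k$.

Give each critical binder $\chi$ priority $\Omega(\chi)$, and all other critical subformulas priority $0$. Give non-critical ν-binders priority $K+1$, and all remaining subformulas priority $K$. Claim 2 is immediate.

For claim 1, let $I$ be the set of recurring subformulas of a path, with outermost element $\chi^*$. Let $\chi\in I$ be a binder, and follow a path within $I$ from $\chi$ to $\chi^*$. A path can leave a binder only through one of its free variables. We thus find binders $\chi=\chi_0,\dots,\chi_j=\chi^*$ such that the variable of $\chi_{i+1}$ is free in $\chi_i$, and $\chi$ has a path to $\chi_i$ inside $\chi_i$. In particular $\Omega(\chi)\le\Omega(\chi^*)$. There are three cases.

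- Suppose $\chi^*$ is a μ-binder. For every ν-binder $\chi\in I$, some $\chi_i$ is captive, so $\chi$ is critical. The greatest priority in $I$ is therefore $K$ or $\Omega(\chi^*)$, and both are odd.
- Suppose $\chi^*$ is a non-critical ν-binder. Then the greatest priority is $K+1$, which is even.
- Suppose $\chi^*$ is a critical ν-binder. Every element of $I$ has a path to $\chi^*$ inside $\chi^*$, and so is critical. The greatest priority is $\Omega(\chi^*)$, which is even. ∎

### A.2 Proofs for Section 3

*Proof of Lemma 8.* **Invariants.** Advancing and cutting preserve (R1) and (R2). After the reset phase, reset names end all their stacks. Every other surviving name was not covered, and so is the last of its level in some stack. This gives (R3). Merging replaces a final name by one with the same level and prefix, and preserves all three conditions.

**Number of names.** Consider the result of an update. Call a name *low* if its level is below $K$. By (S2), the stack of a non-critical token contains no low names, and it is empty or ends in a new or reset name. By (S3) and (R3), each low level therefore has at most $r+1$ names.

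Call a name of level $K$ *idle* if it is neither new nor reset. By (R3) and the preceding observation, each idle name is the last name of level $K$ in the stack of a critical token. So there are at most $r+1$ idle names.

New and reset names end all their stacks. Hence a name of level $K$ either begins its stacks or directly follows an idle name, which leaves at most $r+2$ possible prefixes. Each prefix is followed by at most one new name of level $K$ and, after merging, by at most two reset ones. There are thus at most $(r+1)+3(r+2)=4r+7$ names of level $K$, and at most $D$ names in total.

**Number of records.** Enumerate the critical tokens of the record in a fixed order. For each low name, choose as its *owner* a token in whose stack it is the last of its level. Let its *holder* be the first token whose stack contains it. Describe the record by the following data.

| Data | Possibilities, at most |
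|---|---|
| (a) the token set | $2^{n+1}$ |
| (b) the names in age order, each marked either with level $K$ or with its owner and holder | $(r+2)^{2D}$ |
| (c) the set of pairs (owner, level) of the low names | $2^{(r+1)K}$ |
| (d) the predecessor of each name of level $K$, and the last name of level $K$ in each stack, if any | $(4r+8)^{4r+8+n}$ |
| (e) for each critical token, the last name in its stack that it does not hold, if any | $(D+1)^{r+1}$ |

Names with the same owner have strictly decreasing levels from oldest to youngest. So (b) and (c) determine all levels. Item (d) determines the level-$K$ part of every stack.

By (R2), the names held by a critical token form a suffix of its stack, and this suffix is known from (b). The rest of the stack is either its level-$K$ part or a prefix of the stack of an earlier token, and it is identified by (e). So the data determine the record.

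We have $r,k\le n$, $D=O(n+rk)$ and $D+1\le(r+2)^{O(1)}2^k$. The product of the five bounds is therefore $(r+2)^{O(n+rk)}$. ∎

*Proof of Lemma 9.* Let $\sigma_t$ denote the stacks at time $t$.

**From an odd priority to a bad trace.** Suppose the greatest recurring priority is $2(D-i)+1$. From some time on, the $i$-th oldest name is a fixed name $x$, which is reset infinitely often, and no older name is reset. Let $p$ be the level of $x$.

From that time on, nothing is merged into $x$, since this would require an older reset name. So if $\sigma_{t+1}(q')$ contains $x$, then so does the least candidate for $q'$. Choose an edge $(q,p',q')$ that produces this candidate. Then $\sigma_t(q)$ contains $x$, and $p'\le p$. By König's lemma, the chosen edges contain an infinite path.

Suppose that $x$ is reset in steps $t<t'$, and that this path has no edge of priority $p$ in steps $t+1,\dots,t'$. After step $t$, the name $x$ ends the stack on the path. The subsequent advance phases append only names of lower level, and merging preserves levels. So $x$ is not covered in step $t'$, a contradiction.

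Hence $p$ is the greatest recurring priority on the path. By (S1), the path extends backwards to $\iota$, giving a bad trace.

**From a bad trace to an odd priority.** It suffices to show that some name is reset infinitely often. Such a name never disappears, so its position in the age order stabilizes at some $i$, and from then on no older name disappears. Priorities of at least $2(D-i)+1$ then recur, and almost all of them are odd.

Suppose instead that every name is reset only finitely often. Let $(q_t,p_t,q_{t+1})_t$ be a bad trace, with $p=\limsup p_t$. Let $\tau_t$ be the prefix of $\sigma_t(q_t)$ formed by the names of level at least $p$. Stacks have length at most $D$, so there is a longest sequence $\tau$ that is a prefix of almost all $\tau_t$.

Consider only times so late that $p_t\le p$, that $\tau$ is a prefix of $\tau_t$, and that no name in $\tau$ is reset. Let $y_t$ be the name following $\tau$ in $\tau_t$, or $\infty$ if there is none.

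Suppose that $y_t\ne\infty$ or $p_t=p$. Then the candidate of the trace edge begins with $\tau z$ for a name $z$ of level at least $p$. Moreover $z=y_t$ if $y_t\neq\infty$.

The stack $\sigma_{t+1}(q_{t+1})$ arises from the least candidate by at most a cut after a reset name and a replacement of that name by another reset name. It begins with $\tau$, which contains no reset name. So the least candidate also begins with $\tau$, and by minimality it continues with a name $z'\preceq z$. The cut does not remove $z'$, and merging can only replace it by an older name of the same level. Thus $y_{t+1}\preceq z$.

Since $p$ recurs, $(y_t)$ is eventually a non-increasing sequence of names. The order $\prec$ is well-founded, so this sequence stabilizes at some name $y$. Then $\tau y$ is a prefix of almost all $\tau_t$, contradicting the choice of $\tau$. ∎

### A.3 Proofs for Section 5

*Proof of Lemma 17.* Write $u=u_0\dots u_m$. We use a register $z$ over $P\cup\{\mathit{load}\}$, and registers $x,y$ over $\Sigma$ for the last and the first letter of the queue. Put
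$$L_m=(z=p_0\wedge x=u_m),\qquad L_i=(z=\mathit{load}\wedge x=u_i\wedge\Box L_{i+1})\quad(i<m).$$
Let $\mathit{Move}_{p,a}$ combine the formulas $\Diamond(z=p'\wedge x=b)$ for $(p',b)\in\delta(p,a)$, by disjunction if $p$ is existential and by conjunction if $p$ is universal. Formula (a) is
$$z=\mathit{acc}\ \wedge\ \mathit{Eq}\ \wedge\ AG\Big(AF(z=\mathit{acc})\wedge(z=\mathit{acc}\to\Box L_0)\wedge\bigwedge_{p\ne\mathit{acc},\,a}(z=p\wedge y=a\to\mathit{Move}_{p,a})\Big).$$
For (b), replace $\mathit{Eq}$ by $AG\bigwedge_a(x=a\to\Box^m(y=a))$. The bounds on the parameters are immediate.

Suppose that $M$ accepts $u$. Take the accepting configurations as states. Keep all moves from universal configurations, and from each existential configuration keep one move to a configuration that enters the inductive definition earlier. From each configuration with control $\mathit{acc}$, add a path that shifts $u_0,\dots,u_m$ into the queue, passes through $m$ states with $z=\mathit{load}$, and ends in $(p_0,u)$.

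Every path in this structure meets $\mathit{acc}$. Every transition shifts the queue by one letter, so $y_{t+m}=x_t$ always. Both formulas therefore hold at the configurations with control $\mathit{acc}$.

Conversely, take a model of either formula. Call a time $t$ on a path a *fault* if $y_{t+m}\ne x_t$. There is a reachable state $w$ with $z=\mathit{acc}$ from which no path has a fault. Otherwise we could repeatedly follow a path through a fault and continue it to a state with $z=\mathit{acc}$. This would produce infinitely many faults on one path, which both formulas exclude.

On paths from $w$, associate with each time $t\ge m+1$ the tuple $(z_t,\,x_{t-m}\dots x_t)$. At time $m+1$ this is $(p_0,u)$, and $y_t$ is always the first letter of the queue. If $(p_0,u)$ is not accepting, the formulas $\mathit{Move}_{p,a}$ let us extend the path forever through non-accepting configurations. This contradicts $AF(z=\mathit{acc})$.

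If $M$ is deterministic and accepts after $T$ moves, we likewise obtain a path through $T$ consecutive states with $z\ne\mathit{acc}$. These states are distinct, since a repetition would give a reachable cycle avoiding $\mathit{acc}$. ∎

*Proof of Theorem 18.* Put $\lambda(m)=\lfloor\log_2(\rho(m)+2)\rfloor$ and $S(m)=m\lambda(m)$. The function $2^{S}$ is time-constructible, so the time hierarchy theorem [12] gives a language
$$\mathcal L\in\mathrm{DTIME}(2^{3S})\setminus\mathrm{DTIME}(2^S).$$
By [4], deterministic time $2^{O(S)}$ is contained in alternating space $O(S)$. As $S(m)\ge m$, some single-tape alternating Turing machine accepts $\mathcal L$ in space $O(S)$.

For an input of length $m$, divide the tape into blocks of $\lceil\varepsilon\lambda(m)\rceil$ cells, where $\varepsilon>0$ is a small constant. Pad with blank blocks so that the number of blocks lies between $m+3$ and $O(m)$. Let $\Sigma$ be the set of blocks, optionally marked with a head position and a machine state.

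We simulate the Turing machine by a queue machine $M$. Its control holds two adjacent blocks $A,B$, and its queue holds the other blocks in cyclic order. A move removes the next block $C$ and, if the head is in $B$, performs a step of the Turing machine on $ABC$. It then appends $A$ and retains $B,C$. The control state is universal iff the head is in $B$ in a universal state. Acceptance leads to $\mathit{acc}$, and rejection to an endless loop. We have
$$\|M\|=O(|\Sigma|^3),\qquad |\Sigma|=O\big(\lambda(m)\,2^{O(\varepsilon\lambda(m))}\big).$$

If $\rho$ is unbounded, choose $\varepsilon$ so that $2|\Sigma|\le\|M\|^2\le\rho(m)\le m$ for all large $m$, and apply Lemma 17(a). If $\rho$ is bounded, then so is $\|M\|$, and we apply Lemma 17(b). In both cases we obtain, in polynomial time, a formula that is satisfiable iff the input is in $\mathcal L$. Its size $n$ satisfies $m\le n=O(m)$, its alternation depth is at most 2, and its critical width is at most $\rho(m)\le\rho(n)$.

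The growth condition on $\rho$ gives $(\rho(n)+2)^n\le2^{C\,S(m)}$ for a constant $C$. An algorithm as in the statement, with $c=1/(2C)$, would thus place $\mathcal L$ in $\mathrm{DTIME}(2^S)$. ∎

*Proof of Lemma 19.* Put $L=d+6$. We use a clock $c\in\{0,\dots,L-1\}$, initially $0$, and a register $\pi\in\{0,\dots,2h\}$. Five further registers $\xi_1,\dots,\xi_5$ are also written $i,j\in\{1,\dots,d\}$, $\ell,\ell'\in\{1,\dots,h\}$ and $e\in\{0,1\}$, in this order. Under $AG$, we require:

1. The clock increases by one modulo $L$ along every transition.
2. For $u\le4$, if $c=u-1$, then every value of $\xi_u$ occurs at some successor.
3. For $u\le5$, if $u\le c<L-1$, then all successors retain the value of $\xi_u$.
4. If $i\ne j$ and $c=5+i$, then $\pi=2\ell-e$. If $i\ne j$ and $c=5+j$, then $\pi=2\ell'-1+e$. In all other cases $\pi=0$.

Each equation between registers is a disjunction over their values, so these conditions have size $O(d+h)$. Add the conjunct
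$$\mathit{Par}=AG\ \nu X_{2h}.\,\mu X_{2h-1}\dots\mu X_1.\,\nu X_0.\ \Box^L\bigwedge_{v=0}^{2h}(\pi\ne v\vee X_v).$$
By the evaluation game, $\mathit{Par}$ says that on every path, in every residue class of times modulo $L$, the greatest recurring value of $\pi$ is even. The parameters of the formula are as claimed.

Paths divide into *rounds* of $L$ transitions. An *item* is a pair $(i,\ell)$, with *dimension* $i$ and *height* $\ell$. A round with $i\ne j$ poses a *query*, consisting of the items $(i,\ell)$ and $(j,\ell')$. Depending on $e$, it *grants* one of them and *requests* the other. In the residue class of its dimension, a granted item of height $\ell$ produces the value $2\ell$, and a requested one produces $2\ell-1$.

**Satisfiability.** Build a tree that branches as condition 2 demands. In each query, set $e$ so as to grant the item whose last grant lies further back. Items never granted count as furthest back, and ties are broken arbitrarily.

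Suppose that on some path an item $\beta$ is never granted after round $t$. Each later request of $\beta$ grants an item that had not been granted after round $t$. There are only finitely many such items, so $\beta$ is requested only finitely often. Thus whenever an odd value $2\ell-1$ recurs in a residue class, so does $2\ell$, and $\mathit{Par}$ holds.

**Size of models.** Take a finite model, and let $W$ be its set of reachable states with $c=0$. For each $w\in W$ and each query, fix a round from $w$ that poses this query, and regard it as an edge within $W$.

For $\mathbf a\in\{0,\dots,h\}^d$, an *$\mathbf a$-query* is one whose items $(i,\ell)$ satisfy $\ell\le a_i$. We claim that every non-empty set $B\subseteq W$ closed under the edges of $\mathbf a$-queries satisfies
$$|B|\ \ge\ f(\mathbf a):=\frac{(a_1+\dots+a_d)!}{a_1!\cdots a_d!}.$$
We use induction on $\sum_i a_i$, the case $\mathbf a=0$ being trivial.

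For each $i$ with $a_i>0$, put $\alpha_i=(i,a_i)$. Consider the graph on $B$ formed by the edges of $\mathbf a$-queries that do not grant $\alpha_i$, and let $B_i$ be a bottom strongly connected component of it. Let $\mathbf a^i$ be $\mathbf a$ with $a_i$ decreased by one. Then $B_i$ is closed under the edges of $\mathbf a^i$-queries, so $|B_i|\ge f(\mathbf a^i)$.

No edge of this graph starting in $B_i$ requests $\alpha_i$. Such an edge would lie on a cycle of the graph, and repeating the cycle would make $2a_i-1$ the greatest recurring value in dimension $i$. So at every state of $B_i$, every $\mathbf a$-query involving $\alpha_i$ grants $\alpha_i$.

The query consisting of $\alpha_i$ and $\alpha_j$ now shows that $B_i\cap B_j=\emptyset$ for $i\ne j$. Hence
$$|B|\ge\sum_{i:\,a_i>0}f(\mathbf a^i)=f(\mathbf a).$$
Finally, $|W|\ge f(h,\dots,h)\ge(d!)^h$. The last inequality holds because $f(h,\dots,h)$ counts the words containing each of $d$ letters $h$ times, and these include all concatenations of $h$ permutations. ∎

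*Proof of Theorem 21.* For large $b$, put $g=9^b$ and $m=bg$. Choose a set of $B\ge3^b/(2b+1)$ *codewords* in $\{0,1,2\}^b$ that all have the same digit sum, and identify them with the digits in base $B$. We use registers $x,y$ over $\{0,1,2\}$.

We require that every path divides into *passes* of $g$ blocks of $b$ states. In each block, $x$ and $y$ each spell a codeword. A pass thus *writes* a $g$-digit number on $x$ and *reads* one on $y$, least significant digit first.

Passes are grouped into *sessions*. The first pass of a session writes $0$. Each later pass writes the number it reads plus one, modulo $B^g$. The session ends with the first such pass that overflows. An atom $\mathit{end}$ marks exactly the last state of each session.

These requirements are local constraints on registers for the two current codewords, the position in the block, a carry, a first-pass flag and a binary block counter. An initial condition and a fixpoint-free formula under $AG$, of total size $O(bB+\log^2g)=o(m)$, express them. Add $AG\,AF\,\mathit{end}$ and
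$$AG\Big(x=0\ \vee\ \mu X.\,\Box^m\big(y=2\vee(y=1\wedge\vartheta)\big)\Big),$$
where
$$\vartheta=\mu T.\Big((\neg\mathit{end}\wedge\Box T)\ \vee\ \big(\mathit{end}\wedge\Box\,\mu F.((x\ne2\vee X)\wedge(\mathit{end}\vee\Box F))\big)\Big).$$
The resulting formula is guarded and alternation-free, and has size $n=m+o(m)$. A play that enters $\vartheta$ waits in $T$ for the current session to end. It may then stay in $F$ during the next session.

**Satisfiability.** Take a single path on which each pass reads what the previous pass wrote, so that $y_{t+m}=x_t$. A play that enters $X$ when $x=2$ is won by Verifier $m$ states later. A play that enters $X$ when $x=1$ passes through $T$ and $F$ for finitely long. Verifier lets it return to $X$ only when $x=2$. So the formula holds.

**Size of models.** Call a time $t$ a *fault* if $t$ and $t+m$ lie in the same session and $y_{t+m}<x_t$. In a model, no fault has $y_{t+m}=0$, since Refuter would win by entering $X$ at time $t$. So every fault has $x_t=2$ and $y_{t+m}=1$.

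Suppose that from every reachable first state of a session, some session contains a fault. Concatenate such sessions into an infinite path. Refuter enters $X$ at a fault of the first session, forcing Verifier into $T$ and then into $F$. He waits in $F$ for a fault of the next session, and forces her back to $X$. Repeating this, he wins, a contradiction.

So some reachable session has no fault. Since all codewords have the same digit sum, $y_{t+m}\ge x_t$ throughout this session implies that each pass after the first reads what the previous one wrote. The session therefore has more than $B^g$ passes. Its states before the last one are distinct, since otherwise a reachable cycle would avoid $\mathit{end}$. The model thus has at least
$$B^g\ \ge\ 3^m/(2b+1)^g\ =\ 3^{n-o(n)}$$
states. ∎
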